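\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EQ}{\mathbb{E}_Q}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{Step #1}}\par\nobreak\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Parisi formula for the\\ $\ell^p$-Gaussian-Grothendieck problem with vector spins}
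\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Dominguez's Parisi-type formula for the $\ell^p$-Gaussian-Grothendieck problem with vector spins in the range $2<p<\infty$. The lower bound comes from running Guerra's interpolation on the permutations of a single configuration. On such a set the overlaps concentrate by the Brascamp--Lieb inequality, and one application of Schauder's theorem selects both the configuration and the interpolation path. We use no earlier Parisi formula, no ultrametricity, and no partial or stochastic differential equations. The argument also covers singular constraints and gives a polynomial rate of convergence.
\end{abstract}

\section{Introduction and main results}

The $\ell^p$-Grothendieck problem asks for the maximum of a quadratic form over the unit sphere of $\ell^p$. Its Gaussian version with spins in $\R^\kappa$ is
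\begin{equation}\label{eq:GP}
\mathbf{GP}_{N,p}=\max\Big\{\sum_{i,j=1}^N g_{ij}\ip{\sigma_i}{\sigma_j}\ \Big|\ \sigma_1,\ldots,\sigma_N\in\R^\kappa,\ \sum_{i=1}^N|\sigma_i|^p=1\Big\},
\end{equation}
where $g=(g_{ij})$ has independent standard Gaussian entries. Its asymptotic behaviour was determined by Chen and Sen \cite{CS} for $\kappa=1$ and by Dominguez \cite{Dom} for all $\kappa$. The range $1\le p\le2$ reduces to the scalar case and will not concern us. For $2<p<\infty$, the limit is expressed through a Parisi-type formula for a Lagrangian with constrained self-overlap. This formula is the main result of \cite{Dom}, and the purpose of the present paper is to prove it from elementary tools.

Fix $\kappa\ge1$, $2<p<\infty$ and $t>0$. For vectors or matrices of equal size we write $\ip AB=\tr(AB^T)$ and $|A|^2=\ip AA$. A configuration is a $\kappa\times N$ matrix $\sigma$ with columns $\sigma_1,\ldots,\sigma_N$. The Hamiltonian, the potential and the overlap are
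\[
H_N(\sigma)=\frac1{\sqrt N}\sum_{i,j=1}^Ng_{ij}\ip{\sigma_i}{\sigma_j},\qquad V(\sigma)=t\sum_{i=1}^N|\sigma_i|^p,\qquad R(\sigma,\tau)=\frac{\sigma\tau^T}N,
\]
so that $\E H_N(\sigma)H_N(\tau)=N|R(\sigma,\tau)|^2$. Let $\Gamma_\kappa$ be the cone of symmetric non-negative definite $\kappa\times\kappa$ matrices, with its usual order, and let $\Gamma_\kappa^+$ consist of the positive definite ones. For $D\in\Gamma_\kappa$ and $N\ge\kappa$, the set $\Sigma_N(D)=\{\sigma\mid R(\sigma,\sigma)=D\}$ is compact and non-empty. The constrained Lagrangian is
\begin{equation}
L_{N,p,D}(t)=\frac1N\max_{\sigma\in\Sigma_N(D)}\big(H_N(\sigma)-V(\sigma)\big).
\end{equation}

We now define the Parisi functional. Take $r\ge1$ and numbers $0\le\zeta_0\le\cdots\le\zeta_{r-1}$. Given a function $\phi$ of independent standard Gaussian vectors $\omega_1,\ldots,\omega_r$, set $\phi_r=\phi$ and
\begin{equation}\label{eq:rec}
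\phi_k=\frac1{\zeta_k}\log\E_{\omega_{k+1}}\exp(\zeta_k\phi_{k+1})\quad(0\le k<r),\qquad T_\zeta\phi=\phi_0,
\end{equation}
with the convention $\phi_k=\E_{\omega_{k+1}}\phi_{k+1}$ if $\zeta_k=0$. We call $\phi$ \emph{subquadratic} if $|\phi|\le C(1+|\omega|^\alpha)$ for some $C$ and some $\alpha\in[1,2)$. This property passes from $\phi_{k+1}$ to $\phi_k$, so $T_\zeta\phi$ is finite for such $\phi$. Denote by $\Pi_r$ the compact convex set of sequences $0=\gamma_0\le\gamma_1\le\cdots\le\gamma_r=D$ in $\Gamma_\kappa$. For $\gamma\in\Pi_r$ and $\omega_j\in\R^\kappa$, put
\[
y_\gamma=\sum_{j=1}^r\big(2(\gamma_j-\gamma_{j-1})\big)^{1/2}\omega_j,\qquad
\Theta_\zeta(\gamma)=\frac12\sum_{k=0}^{r-1}\zeta_k\big(|\gamma_{k+1}|^2-|\gamma_k|^2\big).
\]
For a symmetric $\kappa\times\kappa$ matrix $\lambda$ and $y\in\R^\kappa$, let
\begin{equation}\label{eq:f}
f_\lambda(y)=\max_{x\in\R^\kappa}\big(\ip xy+\ip\lambda{xx^T}-t|x|^p\big).
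\end{equation}
Comparison with $x=0$ shows that $f_\lambda\ge0$ and that every maximizer satisfies $|x|\le C_\lambda(1+|y|^{1/(p-1)})$. Hence $f_\lambda$ is subquadratic, and we may define
\begin{equation}\label{eq:P}
\Par(\lambda,\zeta,\gamma)=T_\zeta[f_\lambda(y_\gamma)]-\ip\lambda D-\Theta_\zeta(\gamma),\qquad
\Par_*(D)=\inf_{r,\lambda,\zeta,\gamma}\Par(\lambda,\zeta,\gamma).
\end{equation}
This is the functional $\Par_\infty(\lambda,\zeta,\pi)$ of \cite{Dom}. There $\gamma_k$ and $\zeta_k$ appear as the values of a piecewise linear path $\pi$ and of a step function $\zeta$ at the points of a common partition of $[0,1]$, and $\Theta_\zeta(\gamma)$ is written as $\int_0^1\zeta\ip\pi{\pi'}\ud s$. The multipliers $(\lambda_{k,k'})_{k\le k'}$ of \cite{Dom} are the entries of our $\lambda$, doubled off the diagonal.

\begin{theorem}\label{thm:main}
For every $D\in\Gamma_\kappa$, there are constants $c,C>0$ depending only on $\kappa,p,t,D$ such that for all $N\ge\kappa$,
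\begin{equation}\label{eq:main}
\Par_*(D)-CN^{-c}\le\E L_{N,p,D}(t)\le\Par_*(D).
\end{equation}
Moreover, $\lim_{N\to\infty}L_{N,p,D}(t)=\Par_*(D)$ almost surely.
\end{theorem}

For $D\in\Gamma_\kappa^+$, the last assertion is Theorem 1.4 of \cite{Dom}, together with the existence of the limit. The other two main statements of \cite{Dom} for $p>2$ follow quickly. They concern \eqref{eq:GP} and the unconstrained Lagrangian $L_{N,p}(t)=N^{-1}\max_\sigma(H_N(\sigma)-V(\sigma))$.

\begin{corollary}\label{cor}
Almost surely, for every $t>0$, the sequence $L_{N,p}(t)$ converges to
\[
L_p(t)=\sup_{D\in\Gamma_\kappa}\Par_*(D)=\sup_{D\in\Gamma_\kappa^+}\Par_*(D),
\]
and
\begin{equation}\label{eq:GSE}
\lim_{N\to\infty}N^{\frac2p-\frac32}\,\mathbf{GP}_{N,p}=\frac p2\Big(\frac p2-1\Big)^{\frac2p-1}t^{\frac2p}L_p(t)^{1-\frac2p}.
\end{equation}
\end{corollary}

The proof in \cite{Dom} starts from Panchenko's positive temperature formula \cite{PanVec}, which rests on the cavity method, the Ghirlanda--Guerra identities, ultrametricity \cite{PanUltra} and synchronization. It needs an extension of that formula to unbounded spins, and it reaches zero temperature through the Parisi PDE and its stochastic control representation. None of these ingredients appears below. The outside results that we use are the classical facts listed in Appendix \ref{app}.

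Our argument owes its key mechanism to recent work. Aronow and Lopatto \cite{AL} observed that, in Guerra's interpolation \cite{Guerra}, the Gaussian variables have a log-concave law once a sampled configuration is fixed. The Brascamp--Lieb inequality then applies, and a transitive symmetry removes the conditioning. They used spin flips and obtained a quantitative Parisi formula for Ising spins. The idea was carried further by Ho \cite{Ho}, by Boursier and Mourrat \cite{BoM}, who use permutations at fixed magnetization, and by Chen, Ho and Issa \cite{CHI}, who use permutations at fixed empirical measure. The last paper is the closest to ours. It treats bounded vector spins with possibly non-convex interactions by means of the Parisi diffusion and viscosity solutions, and it expresses the free energy as an optimum over empirical measures of solutions to Hamilton--Jacobi equations. We also borrow the adaptive choice of the interpolation path from Barbier and Macris \cite{BaM}; see \cite{CCM} for its combination with log-concavity in a replica symmetric model.

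We add two things to these ideas. First, with finitely many levels, overlap concentration follows from the variance of a \emph{linear} statistic and two integrations by parts. Second, we choose the empirical measure and the path by a joint fixed point. Treating each empirical measure separately would give a supremum over measures of an infimum over paths, whereas \eqref{eq:P} requires the opposite order. The fixed point avoids having to exchange the two.

The paper is arranged as follows. Section \ref{sec:interp} derives Guerra's sum rule and the upper bound. Section \ref{sec:conc} bounds the remainder in the sum rule when the configurations form one orbit of the symmetric group, and Section \ref{sec:path} turns this into a lower bound. Section \ref{sec:orbit} constructs good orbits; this is where the multiplier $\lambda$ and the unboundedness of the spins are handled. The pieces are assembled in Section \ref{sec:proof}. Throughout, $C$ is a positive constant that depends only on $\kappa,p,t,D$ and may change from line to line. We abbreviate $L_N=L_{N,p,D}(t)$, $\Par_*=\Par_*(D)$ and $\Theta=\Theta_\zeta$.

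\section{The sum rule and the upper bound}\label{sec:interp}

This section sets up the interpolation of \cite{Guerra}, which serves for both bounds in \eqref{eq:main}. Fix a finite non-empty set $S\subset\Sigma_N(D)$, an inverse temperature $\beta>0$ and numbers
\[
0=\zeta_{-1}\le\zeta_0\le\cdots\le\zeta_{r-1}\le\zeta_r=\beta,\qquad w_k=\zeta_k-\zeta_{k-1}.
\]
Summation by parts gives
\begin{equation}\label{eq:Theta}
\Theta(\gamma)=\frac\beta2|D|^2-\frac12\sum_{k=0}^rw_k|\gamma_k|^2.
\end{equation}
Thus $\Theta$ is concave on $\Pi_r$. It is also non-negative, since $0\le\gamma_k\le D$ implies $|\gamma_k|\le|D|$.

Let $\omega_1,\ldots,\omega_r$ now be standard Gaussian $\kappa\times N$ matrices, independent of each other and of $g$. For $s\in[0,1]$ and $a=(a_1,\ldots,a_r)\in\Gamma_\kappa^r$, put $y_j=a_j^{1/2}\omega_j$ and
\[
X(\sigma)=\sqrt sH_N(\sigma)+\ip{y_1+\cdots+y_r}{\sigma}-V(\sigma),\qquad
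\Phi_r=\frac1\beta\log\frac1{\#S}\sum_{\sigma\in S}e^{\beta X(\sigma)}.
\]
Define $\Phi_{r-1},\ldots,\Phi_0$ by \eqref{eq:rec} with $g$ held fixed. Each $\Phi_k$ is a function of $g$ and $y_1+\cdots+y_k$, and it is convex by H\"older's inequality. Since $S$ is finite, it is smooth with bounded derivatives of every positive order; this justifies the differentiations and integrations by parts below. The interpolating free energy
\[
F_S(s,a)=\frac1N\E\Phi_0
\]
is continuous on $[0,1]\times\Gamma_\kappa^r$. For $\gamma\in\Pi_r$, we write $U_S(\gamma)$ for its value at $s=0$ and $a_j=2(\gamma_j-\gamma_{j-1})$.

Let $Q$ be the law of $(g,\omega,\sigma)$ whose density, with respect to the Gaussian measure times the uniform measure on $S$, is
\begin{equation}\label{eq:Q}
e^{\beta(X(\sigma)-\Phi_r)}\prod_{k=0}^{r-1}e^{\zeta_k(\Phi_{k+1}-\Phi_k)}=\exp\Big(\beta X(\sigma)-\sum_{k=0}^rw_k\Phi_k\Big).
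\end{equation}
If $\F_k$ is generated by $g,\omega_1,\ldots,\omega_k$, then the factors on the left are the conditional densities of $\sigma$ given $\F_r$ and of $\omega_{k+1}$ given $\F_k$. All variances and covariances in Sections \ref{sec:interp} and \ref{sec:conc} refer to $Q$. Let $\tau^k$ be drawn from the law of $\sigma$ given $\F_k$, conditionally independently of everything else, and set
\[
m_k=\EQ[\sigma\mid\F_k],\qquad R_k=R(\tau^k,\sigma).
\]
Then $|R_k|\le\tr D$. As $(m_k)$ is a martingale and $\EQ R_k=N^{-1}\EQ m_km_k^T$,
\begin{equation}\label{eq:mono}
0\le\EQ R_0\le\cdots\le\EQ R_r\le D.
\end{equation}

Differentiating \eqref{eq:rec} shows that $\partial\Phi_k=\EQ[\partial X(\sigma)\mid\F_k]$ for any derivative $\partial$ in $s$, $a$, $g$ or $y_1,\ldots,y_k$. In particular, writing $\nabla$ for the gradient in the field $y_1+\cdots+y_k$,
\begin{equation}\label{eq:hess}
\nabla\Phi_k=m_k,\qquad\nabla^2\Phi_k\ge\zeta_k\Cov(\sigma\mid\F_k).
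\end{equation}
The second relation is an equality for $k=r$. It follows for smaller $k$ by downward induction, from $\zeta_{k+1}\ge\zeta_k$, the law of total covariance and the identity
\[
\nabla^2\Phi_k=\EQ[\nabla^2\Phi_{k+1}\mid\F_k]+\zeta_k\Cov(m_{k+1}\mid\F_k).
\]

\begin{lemma}\label{lem:sum}
Let $\eta>0$, let $\rho:[0,1]\to\Pi_r$ be continuous, and put
\begin{equation}\label{eq:path}
\gamma=\int_0^1\rho(u)\ud u,\qquad a_j(s)=\eta I+2\int_s^1\big(\rho_j(u)-\rho_{j-1}(u)\big)\ud u.
\end{equation}
With $Q$ taken at the parameters $(s,a(s))$,
\[
\Big|F_S(1,0)-U_S(\gamma)+\int_0^1\Big(\Theta(\rho(s))+\frac12\sum_{k=0}^rw_k\EQ|R_k-\rho_k(s)|^2\Big)\ud s\Big|\le\beta r\eta\tr D.
\]
\end{lemma}

\begin{proof}
For $s>0$ we have $N\partial_sF_S=\EQ H_N(\sigma)/(2\sqrt s)$. Gaussian integration by parts in $g$ against the density \eqref{eq:Q} gives
\[
\partial_sF_S=\frac12\Big(\beta|D|^2-\sum_{k=0}^rw_k\EQ|R_k|^2\Big).
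\]
Next let one positive definite $a_j$ vary smoothly, and write $e=a_j^{1/2}$. Integration by parts in $\omega_j$ gives
\[
N\dot F_S=\EQ\ip{\omega_j}{\dot e\sigma}=\EQ\Big\langle e\Big(\beta\sigma-\sum_{k\ge j}w_km_k\Big),\dot e\sigma\Big\rangle.
\]
Since $\dot a_j=e\dot e+\dot ee$ and $\EQ m_k\sigma^T=N\EQ R_k$ is symmetric, this says that
\[
\nabla_{a_j}F_S=\frac12\Big(\beta D-\sum_{k\ge j}w_k\EQ R_k\Big).
\]
By \eqref{eq:mono} this matrix lies between $0$ and $\beta D/2$. Adding $\eta I$ to every $a_j$ therefore changes $F_S$ by at most $\beta r\eta\tr D/2$. We apply this at $s=0$ and at $s=1$. In between, $\sum_{j\le k}\dot a_j=-2\rho_k$ and $\rho_r=D$, so
\begin{align*}
\frac{\mathrm d}{\mathrm ds}F_S(s,a(s))&=-\frac\beta2|D|^2-\frac12\sum_{k=0}^rw_k\EQ\big(|R_k|^2-2\ip{R_k}{\rho_k}\big)\\
&=-\Theta(\rho)-\frac12\sum_{k=0}^rw_k\EQ|R_k-\rho_k|^2
\end{align*}
by \eqref{eq:Theta}. Integrating over $s$ proves the claim.
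\end{proof}

\begin{proposition}\label{prop:upper}
For every $D\in\Gamma_\kappa$ and $N\ge\kappa$, we have $\E L_N\le\Par_*$. In particular, $\Par_*$ is finite.
\end{proposition}

\begin{proof}
Fix $(\lambda,\zeta,\gamma)$ and any $\beta>\zeta_{r-1}$. Lemma \ref{lem:sum} with $\rho\equiv\gamma$ and $\eta\to0$ gives $F_S(1,0)\le U_S(\gamma)-\Theta(\gamma)$. If $y$ is a $\kappa\times N$ matrix with columns $y^i$, then for $\sigma\in\Sigma_N(D)$,
\[
\ip y\sigma-V(\sigma)\le\sum_{i=1}^Nf_\lambda(y^i)-N\ip\lambda D.
\]
At $s=0$ the right side thus bounds $\Phi_r$, with $y=y_1+\cdots+y_r$. The operator $T_\zeta$ is monotone, commutes with adding constants, and is additive over functions of distinct columns. Hence $U_S(\gamma)\le T_\zeta[f_\lambda(y_\gamma)]-\ip\lambda D$, and
\[
\frac1N\E\max_{\sigma\in S}\big(H_N(\sigma)-V(\sigma)\big)-\frac{\log\#S}{\beta N}\le F_S(1,0)\le\Par(\lambda,\zeta,\gamma).
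\]
Let $\beta\to\infty$, and then let $S$ increase to a dense subset of $\Sigma_N(D)$.
\end{proof}

\section{Concentration of the overlaps on an orbit}\label{sec:conc}

We now turn to the lower bound, for which the remainder in Lemma \ref{lem:sum} has to be made small. From here on $\beta\ge2$ is an integer, and the other parameters are tied to it by
\begin{equation}\label{eq:param}
r=\beta^2,\qquad\eta=\beta^{-4},\qquad w_0=\cdots=w_r=w=\frac\beta{r+1},\qquad\zeta_k=(k+1)w.
\end{equation}
The \emph{orbit} of a configuration is the set of configurations obtained by permuting its columns. The next result says that on an orbit the variances of the overlaps have a bounded sum, although the number of levels is large. Step 1 of its proof is the mechanism of \cite{AL}, with the symmetry used in \cite{BoM,CHI}.

\begin{proposition}\label{prop:conc}
Suppose that $S$ is an orbit, that $a_j\ge\eta I$ for all $j$, and that $N\ge\beta^{10}$. Then, for every $s\in[0,1]$,
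\[
\sum_{k=1}^{r-1}\EQ|R_k-\EQ R_k|^2\le C.
\]
\end{proposition}

\begin{proof}
We treat one entry $(l,l')$ at a time. Let $v=v(\sigma)$ be the $\kappa\times N$ matrix whose $l$th row is the $l'$th row of $\sigma/N$ and whose other rows vanish. Then $|v|^2\le\tr D/N$, and the $(l,l')$ entry of $R_k$ is $Z_k=\ip v{\tau^k}$. Put
\[
A_k=\EQ[Z_k\mid\F_k,\sigma]=\ip v{m_k},\qquad W_k=\ip v{a_k^{-1}y_k-a_{k+1}^{-1}y_{k+1}},
\]
the latter for $1\le k\le r-1$. Note that $|A_k|\le\tr D$.

\step{1: the variance of $W_k$}
The function $X(\sigma)$ is affine in $(g,\omega)$ and each $\Phi_k$ is convex. By \eqref{eq:Q}, the law of $(g,\omega)$ given $\sigma$ therefore has a log-concave density with respect to the standard Gaussian measure. Given $\sigma$, the variable $W_k$ is linear in $\omega$, and its gradient has squared norm $|a_k^{-1/2}v|^2+|a_{k+1}^{-1/2}v|^2\le2|v|^2/\eta$. The Brascamp--Lieb inequality gives $\Var(W_k\mid\sigma)\le C/(\eta N)$.

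Now relabel the sites by a permutation, simultaneously in $g$, $\omega$ and $\sigma$. This preserves the Gaussian measure, the set $S$, the value $X(\sigma)$ and every $\Phi_k$, so it preserves $Q$. It also preserves $W_k$. Since the permutations act transitively on $S$, the mean $\EQ[W_k\mid\sigma]$ does not depend on $\sigma$. Hence
\begin{equation}\label{eq:W}
\Var W_k\le\frac C{\eta N}.
\end{equation}

\step{2: an integration by parts formula}
Let $\partial_j$ denote the derivative in $y_j$ in the direction $v$, with $\sigma$ held fixed. If $q$ is the Lebesgue density of $(g,y_1,\ldots,y_r)$ given $\sigma$, then \eqref{eq:Q} and \eqref{eq:hess} give
\[
\partial_j\log q=\Big\langle v,-a_j^{-1}y_j+\beta\sigma-w\sum_{k\ge j}m_k\Big\rangle.
\]
Thus $(\partial_k-\partial_{k+1})\log q=-W_k-wA_k$. For any smooth bounded function $\phi$ of $(g,y_1,\ldots,y_r,\sigma)$ with bounded derivatives, it follows that
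\[
\EQ(\partial_k-\partial_{k+1})\phi=\EQ\,\phi\,(W_k+wA_k).
\]
The choice $\phi=1$ shows that $W_k+wA_k$ is centred, so the right side is a covariance. By \eqref{eq:W}, whenever $|\phi|\le\tr D$,
\begin{equation}\label{eq:ibp}
\Big|\frac1w\EQ(\partial_k-\partial_{k+1})\phi-\Cov(\phi,A_k)\Big|\le\epsilon,\qquad\text{where }\epsilon=\frac C{w\sqrt{\eta N}}.
\end{equation}
By \eqref{eq:param}, $r\epsilon\le C\beta^5/\sqrt N\le C$.

\step{3: two test functions}
First take $\phi=A_{k-1}$, which depends on neither $y_k$ nor $y_{k+1}$. Then \eqref{eq:ibp} reads $|\Cov(A_{k-1},A_k)|\le\epsilon$, so
\[
\Var A_k\le\Var A_k+\Var A_{k-1}\le\EQ(A_k-A_{k-1})^2+2\epsilon.
\]
Next take $\phi=A_k$. It does not depend on $y_{k+1}$, and by \eqref{eq:hess} and $\zeta_k\ge w$,
\[
\partial_kA_k=\nabla^2\Phi_k(v,v)\ge w\Var(Z_k\mid\F_k,\sigma).
\]
So \eqref{eq:ibp} gives $\EQ\Var(Z_k\mid\F_k,\sigma)\le\Var A_k+\epsilon$. By the law of total variance,
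\[
\Var Z_k\le2\Var A_k+\epsilon\le2|v|^2\,\EQ|m_k-m_{k-1}|^2+5\epsilon.
\]
Martingale increments are orthogonal, so $\sum_k\EQ|m_k-m_{k-1}|^2\le N\tr D$. Summing over $k$ yields $\sum_{k=1}^{r-1}\Var Z_k\le2(\tr D)^2+5r\epsilon\le C$.
\end{proof}

\section{The choice of the path}\label{sec:path}

In view of Proposition \ref{prop:conc}, we would like to take $\rho_k(s)=\EQ R_k$ in Lemma \ref{lem:sum}, in the manner of \cite{BaM}. We also want the orbit to be suited to the resulting $\gamma=\int_0^1\rho$. A single fixed point achieves both.

\begin{proposition}\label{prop:path}
Let $N\ge\beta^{10}$, let $\gamma\mapsto\sigma^\gamma$ be a continuous map from $\Pi_r$ to $\Sigma_N(D)$, and let $S(\gamma)$ be the orbit of $\sigma^\gamma$. Then there exists $\gamma\in\Pi_r$ such that
\[
\E L_N\ge U_{S(\gamma)}(\gamma)-\Theta(\gamma)-\frac C\beta.
\]
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the set of functions $\psi$ on $[0,1]$ with $\psi(1)=0$ and
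\[
\frac{\psi(s)-\psi(s')}{s'-s}\in\Pi_r\qquad\text{for all }s<s'.
\]
This set is non-empty and convex, and it is compact in the uniform norm by the Arzel\`a--Ascoli theorem. Given $\psi\in\mathcal K$, note that $\psi(0)\in\Pi_r$. For each $s$, form $Q$ with the set $S(\psi(0))$ and the matrices $a_j=\eta I+2(\psi_j(s)-\psi_{j-1}(s))$, and define
\[
\rho_0(s)=0,\qquad\rho_k(s)=\EQ R_k\quad(1\le k\le r-1),\qquad\rho_r(s)=D.
\]
By \eqref{eq:mono}, $\rho(s)\in\Pi_r$. An average over the orbit of $\sigma^\gamma$ is an average over all $N!$ permutations of its columns, so $\EQ R_k$ is jointly continuous in $(s,a,\sigma^\gamma)$ by dominated convergence. The map sending $\psi$ to $s\mapsto\int_s^1\rho(u)\ud u$ is therefore a continuous map of $\mathcal K$ into itself. By Schauder's theorem it has a fixed point $\psi$.

For this $\psi$, the relations \eqref{eq:path} hold with $\gamma=\psi(0)$, and we apply Lemma \ref{lem:sum} with $S=S(\gamma)$. The terms $k=0$ and $k=r$ of the remainder are at most $Cw$ each. The others add up to at most $Cw$ by Proposition \ref{prop:conc}. Moreover $w\le1/\beta$ and $\beta r\eta=1/\beta$, while $\int_0^1\Theta(\rho(s))\ud s\le\Theta(\gamma)$ by concavity. Hence
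\[
F_S(1,0)\ge U_S(\gamma)-\Theta(\gamma)-\frac C\beta.
\]
Finally, $F_S(1,0)\le\E L_N$ because an average is at most a maximum.
\end{proof}

\section{The choice of the orbit}\label{sec:orbit}

It remains to find a continuous family $\sigma^\gamma$ for which $U_{S(\gamma)}(\gamma)-\Theta(\gamma)$ is at least about $\Par_*$. We first find a good law for a single spin and its fields, and then imitate it with $N$ spins. In this section $D$ is positive definite, and \eqref{eq:param} remains in force.

Given a law $\mu$ for $(\omega_1,\ldots,\omega_r)$, let $h_j$ be the relative entropy of the law of $(\omega_1,\ldots,\omega_j)$ with respect to the standard Gaussian measure, with $h_0=0$. If $h_r<\infty$, put
\[
\Ent(\mu)=\sum_{j=1}^r\frac{h_j-h_{j-1}}{\zeta_{j-1}}=\frac{h_r}{\zeta_{r-1}}+\sum_{j=1}^{r-1}\Big(\frac1{\zeta_{j-1}}-\frac1{\zeta_j}\Big)h_j,
\]
and otherwise put $\Ent(\mu)=\infty$. The second expression shows that $\Ent$ is convex, is additive over independent columns, and satisfies $\Ent\ge h_r/\beta$. The following formula is a discrete counterpart of the representation in \cite{AC}.

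\begin{lemma}\label{lem:gibbs}
If $\phi$ is continuous and subquadratic, then $T_\zeta\phi=\max_\mu(\E_\mu\phi-\Ent(\mu))$, the maximum being over laws with $\Ent(\mu)<\infty$. It is attained at a law with finite moments of all orders.
\end{lemma}

\begin{proof}
Laws of finite entropy have finite second moments, so all the $\phi_j$ in \eqref{eq:rec} are integrable. Apply the Gibbs inequality \eqref{eq:gibbs} to $\zeta_{j-1}\phi_j$, conditionally on $\omega_1,\ldots,\omega_{j-1}$. With the chain rule for entropy, this gives $\zeta_{j-1}\E_\mu(\phi_j-\phi_{j-1})\le h_j-h_{j-1}$. Divide by $\zeta_{j-1}$ and sum over $j$. Equality holds throughout when $\mu$ has density $\prod_j\exp(\zeta_{j-1}(\phi_j-\phi_{j-1}))$, and this law has all moments because the exponent is subquadratic.
\end{proof}

For $D'\in\Gamma_\kappa$, let $\M(D')$ be the set of laws $\mu$ of $(\omega_1,\ldots,\omega_r,x)\in(\R^\kappa)^{r+1}$ with $\Ent(\mu)<\infty$, $\E_\mu|x|^p<\infty$ and $\E_\mu xx^T=D'$. Here $\Ent$ is evaluated on the marginal law of $\omega$. Define
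\[
J(\gamma,\mu)=\E_\mu\big(\ip x{y_\gamma}-t|x|^p\big)-\Ent(\mu).
\]
This is continuous in $\gamma\in\Pi_r$ and concave in $\mu$. The next lemma combines Lagrange duality with the usual partition of unity construction of a continuous selection, as in \cite{Browder}.

\begin{lemma}\label{lem:law}
There exist $\mu_1,\ldots,\mu_n\in\M(D)$ and continuous functions $\chi_1,\ldots,\chi_n\ge0$ on $\Pi_r$ with sum $1$, such that the laws $\mu^\gamma=\sum_i\chi_i(\gamma)\mu_i$ satisfy
\begin{equation}\label{eq:law}
J(\gamma,\mu^\gamma)>\Par_*+\Theta(\gamma)-\frac1\beta\qquad\text{for all }\gamma\in\Pi_r.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\gamma$, and let $\Psi(D')=\sup_{\mu\in\M(D')}J(\gamma,\mu)$. The function $\Psi$ is concave on $\Gamma_\kappa$. It is finite: $\M(D')$ contains a law under which $\omega$ and $x$ are independent Gaussians, and $\Psi\le T_\zeta[f_0(y_\gamma)]$ by Lemma \ref{lem:gibbs}. As $D$ is an interior point of $\Gamma_\kappa$, there is a symmetric matrix $\lambda$ with
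\[
\Psi(D')+\ip\lambda{D'}\le\Psi(D)+\ip\lambda D\qquad\text{for all }D'\in\Gamma_\kappa.
\]
Let $\omega$ have the optimal law in Lemma \ref{lem:gibbs} for $\phi=f_\lambda(y_\gamma)$, and let $x$ be the lexicographically smallest maximizer in \eqref{eq:f} at $y=y_\gamma$. Then $x$ has all moments, so the joint law $\mu$ belongs to $\M(D')$ for $D'=\E xx^T$. Therefore
\[
T_\zeta[f_\lambda(y_\gamma)]=J(\gamma,\mu)+\ip\lambda{D'}\le\Psi(D)+\ip\lambda D,
\]
which gives $\Psi(D)\ge\Par(\lambda,\zeta,\gamma)+\Theta(\gamma)\ge\Par_*+\Theta(\gamma)$.

It follows that the open sets $\{\gamma\mid J(\gamma,\mu)>\Par_*+\Theta(\gamma)-1/\beta\}$, indexed by $\mu\in\M(D)$, cover $\Pi_r$. Choose a finite subcover and a continuous partition of unity subordinate to it. Concavity of $J$ in $\mu$ gives \eqref{eq:law}.
\end{proof}

\begin{proposition}\label{prop:orbit}
There is an exponent $b\ge10$, depending only on $\kappa$ and $p$, with the following property. If $\beta\ge C$ and $N\ge\beta^b$, then there is a continuous map $\gamma\mapsto\sigma^\gamma$ from $\Pi_r$ to $\Sigma_N(D)$ whose orbits satisfy
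\[
U_{S(\gamma)}(\gamma)\ge\Par_*+\Theta(\gamma)-\frac{C\log\beta}\beta\qquad\text{for all }\gamma\in\Pi_r.
\]
\end{proposition}

\begin{proof}
Write $\mu=\mu^\gamma\in\M(D)$ for the law from Lemma \ref{lem:law}. All the estimates below are uniform in $\gamma$.

\step{1: moment bounds}
Under the Gaussian measure $y_\gamma$ has covariance $2D$, so $\E\exp(|y_\gamma|^2/(8\tr D))\le C$. Put $z^2=\E_\mu|y_\gamma|^2$ with $z\ge0$. The Gibbs inequality gives $z^2\le C(h_r+1)\le C(\beta\Ent(\mu)+1)$. Together with \eqref{eq:law}, $\Theta\ge0$ and the Cauchy--Schwarz inequality, this yields
\[
\Par_*-1\le J(\gamma,\mu)\le z\sqrt{\tr D}-t\E_\mu|x|^p-\frac{z^2}{C\beta}+1.
\]
Since $\Par_*$ is a finite constant, we conclude that
\begin{equation}\label{eq:mom}
\E_\mu|y_\gamma|^2\le C\beta^2,\qquad\E_\mu|x|^p\le C\beta.
\end{equation}

\step{2: rounding}
Let $M=\beta^{5/(p-2)}$, and let $\Omega$ be the set of points of $\beta^{-2}\mathbb Z^\kappa$ of norm at most $M$, so that $\#\Omega\le(3M\beta^2)^\kappa$. Define $\bar x\in\Omega$ by rounding each coordinate of $x$ towards zero if $|x|\le M$, and by $\bar x=0$ otherwise. Then $|\bar x|\le|x|$, and by \eqref{eq:mom},
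\begin{equation}\label{eq:round}
\E_\mu|x-\bar x|^2\le\kappa\beta^{-4}+M^{2-p}\E_\mu|x|^p\le C\beta^{-4}.
\end{equation}
The law $\nu$ of $\bar x$ is linear in the weights $\chi_i(\gamma)$, hence continuous in $\gamma$. Fix an ordering of $\Omega$, and cut $[0,N]$ into consecutive intervals of lengths $N\nu(u)$, $u\in\Omega$. Consider the step function equal to $u$ on the interval assigned to $u$, and let $\xi_i$ be its mean over $[i-1,i]$.

The configuration $\xi=(\xi_1,\ldots,\xi_N)$ depends continuously on $\gamma$. Its columns have norm at most $M$ and take at most $2\#\Omega$ distinct values, and at least $N\nu(u)-2$ of them equal $u$. Jensen's inequality gives $V(\xi)\le Nt\E_\mu|x|^p$.

\step{3: comparison with an independent sample}
Draw $N$ independent samples from $\mu$, and write $\mathbf x$ and $\mathbf y$ for the $\kappa\times N$ matrices formed by the samples of $x$ and of $y_\gamma$. The number $n_u$ of indices $i$ with $\bar x_i=u$ satisfies $\E|n_u-N\nu(u)|\le\sqrt N$. We can permute the columns of $\xi$ to obtain a random configuration $\tilde\xi$ with $\tilde\xi_i=\bar x_i$ for all but at most $\sum_u(|n_u-N\nu(u)|+2)$ indices. By \eqref{eq:round},
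\begin{equation}\label{eq:couple}
\frac1N\E|\tilde\xi-\mathbf x|^2\le C\beta^{-4}+\frac{CM^2\#\Omega}{\sqrt N}\le C\beta^{-4},
\end{equation}
provided that $N\ge\beta^b$ with $b=b(\kappa,p)$ large enough.

We have $R(\tilde\xi,\tilde\xi)=R(\xi,\xi)$ and $\E R(\mathbf x,\mathbf x)=D$, so \eqref{eq:couple} and the Cauchy--Schwarz inequality give $|R(\xi,\xi)-D|\le C\beta^{-2}$. As $D$ is positive definite, for $\beta\ge C$ the matrix $B=D^{1/2}R(\xi,\xi)^{-1/2}$ is well defined and $|B-I|\le C\beta^{-2}$. Set
\[
\sigma^\gamma=B\xi.
\]
This configuration lies in $\Sigma_N(D)$ and depends continuously on $\gamma$. Its orbit contains $\tilde\sigma=B\tilde\xi$, and by \eqref{eq:couple} and \eqref{eq:mom},
\begin{equation}\label{eq:close}
\frac1N\E|\tilde\sigma-\mathbf x|^2\le C\beta^{-4},\qquad\frac{V(\tilde\sigma)}N\le(1+C\beta^{-2})\,t\E_\mu|x|^p\le t\E_\mu|x|^p+\frac C\beta.
\end{equation}

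\step{4: the free energy of the orbit}
Since $\#S(\gamma)\le(2\#\Omega)^N$, keeping only the term $\tilde\sigma$ in the definition of $\Phi_r$ at $s=0$ gives
\[
\Phi_r\ge\ip{\mathbf y}{\tilde\sigma}-V(\tilde\sigma)-\frac{CN\log\beta}\beta.
\]
We apply Lemma \ref{lem:gibbs} to $\Phi_r$, testing it with the law $\mu^{\otimes N}$:
\[
U_{S(\gamma)}(\gamma)\ge\frac1N\E\big(\ip{\mathbf y}{\tilde\sigma}-V(\tilde\sigma)\big)-\Ent(\mu)-\frac{C\log\beta}\beta.
\]
By \eqref{eq:mom} and \eqref{eq:close}, $N^{-1}\E|\ip{\mathbf y}{\tilde\sigma-\mathbf x}|\le C\beta\cdot\beta^{-2}$. The right side is therefore at least $J(\gamma,\mu)-C\beta^{-1}\log\beta$, and \eqref{eq:law} finishes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We can now combine the preceding sections, and then remove the constraint on the self-overlap.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound is Proposition \ref{prop:upper}. For the lower bound, suppose first that $D$ is positive definite. When $N$ is large, take $\beta=\lfloor N^{1/b}\rfloor$ and apply Proposition \ref{prop:path} to the map given by Proposition \ref{prop:orbit}. This yields
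\[
\E L_N\ge\Par_*-\frac{C\log\beta}\beta\ge\Par_*-CN^{-1/(2b)}.
\]
The finitely many remaining values of $N$ are covered by enlarging $C$.

If $D=0$, then $L_N=0$ and $\Par(0,\zeta,\gamma)=0$, so the lower bound is trivial. If $D\neq0$ is singular, let $E$ be its range. Every column of a configuration in $\Sigma_N(D)$ lies in $E$. Thus $L_N$ is also the Lagrangian of the model with spins in $E$, where the constraint is positive definite. Take any parameters $(\lambda,\zeta,\gamma)$ for that model, and extend $\lambda$ and $\gamma$ by zero on $E^\perp$. Then $y_\gamma\in E$, and projecting $x$ onto $E$ does not decrease the expression maximized in \eqref{eq:f}. The extension therefore leaves the value of $\Par$ unchanged. So $\Par_*$ is at most the infimum for the model on $E$, and the lower bound follows from the positive definite case.

Finally, $L_N$ is a Lipschitz function of $g$ with constant $|D|/\sqrt N$. Gaussian concentration and the Borel--Cantelli lemma give $L_N-\E L_N\to0$ almost surely.
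\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $t$. Theorem \ref{thm:main} gives $\liminf_NL_{N,p}(t)\ge\sup_D\Par_*(D)$ almost surely. For the converse, we may assume that the operator norm of $g$ is at most $3\sqrt N$. Let $\sigma$ maximize $H_N-V$, and put $D'=R(\sigma,\sigma)$. Since the maximum is non-negative,
\[
t(\tr D')^{p/2}\le\frac{V(\sigma)}N\le\frac{H_N(\sigma)}N\le3\tr D',
\]
so $\tr D'\le(3/t)^{2/(p-2)}$. Rotating all the spins by the same orthogonal matrix changes neither $H_N$ nor $V$, so we may take $D'$ diagonal. Given $\epsilon>0$, multiply each row of $\sigma$ by a factor in $[0,1]$ so that the entries of $D'$ are rounded down to multiples of $\epsilon$. This does not increase $V$. As $H_N$ is a sum of quadratic forms in the rows, it changes $H_N/N$ by at most $3\kappa\epsilon$. Hence $L_{N,p}(t)\le\max_DL_{N,p,D}(t)+3\kappa\epsilon$, where $D$ ranges over a finite set independent of $N$. Letting $N\to\infty$ and then $\epsilon\to0$ shows that $L_{N,p}(t)\to\sup_D\Par_*(D)<\infty$. The convergence holds for all $t$ simultaneously, because rescaling the spins gives $L_{N,p}(t)=t^{-2/(p-2)}L_{N,p}(1)$.

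By polar decomposition $\Sigma_N(D)=D^{1/2}\Sigma_N(I)$, so $\E L_{N,p,D}(t)$ is continuous in $D$. By \eqref{eq:main}, $\Par_*(D)$ is the supremum of these functions over $N$, and is thus lower semicontinuous. Its supremum over $\Gamma_\kappa$ therefore equals its supremum over the dense subset $\Gamma_\kappa^+$.

Lastly, let $e_N=N^{2/p-3/2}\mathbf{GP}_{N,p}$. This is non-negative as soon as some $g_{ii}$ with $i\le N$ is, hence almost surely for large $N$. By homogeneity,
\[
L_{N,p}(t)=\max_{u\ge0}\big(u^2e_N-tu^p\big)=\Big(1-\frac2p\Big)\Big(\frac2{pt}\Big)^{\frac2{p-2}}e_N^{\frac p{p-2}}.
\]
Solving for $e_N$ and letting $N\to\infty$ gives \eqref{eq:GSE}.
\end{proof}

\appendix
\section{Background material}\label{app}

We record here the classical results used above.

\medskip\noindent\textbf{The Brascamp--Lieb inequality} \cite[Theorem 4.1]{BL}. Let $Y$ be a random vector in $\R^n$ with density proportional to $\exp(-|y|^2/2-\varphi(y))$, where $\varphi$ is convex and twice continuously differentiable. Then $\Var\ip uY\le|u|^2$ for every $u\in\R^n$. Only this linear case is needed.

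\medskip\noindent\textbf{Schauder's theorem} \cite[Theorem 11.1]{GT}. A continuous map of a non-empty compact convex subset of a Banach space into itself has a fixed point.

\medskip\noindent\textbf{Relative entropy} \cite[Section 1.4 and Appendix C]{DE}. The relative entropy $h(\mu\mid P)$ is convex in $\mu$, is additive over products, and obeys the chain rule. If $\phi$ is non-negative or $\mu$-integrable, then
\begin{equation}\label{eq:gibbs}
\E_\mu\phi\le\log\E_Pe^\phi+h(\mu\mid P),
\end{equation}
with equality when $\mathrm d\mu/\mathrm dP$ is proportional to $e^\phi$.

\medskip\noindent\textbf{Gaussian concentration} \cite[Chapters 5 and 7]{Ver}. A $K$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $u$ with probability at most $2e^{-c_0u^2/K^2}$, where $c_0>0$ is absolute. The expected operator norm of $g$ is at most $2\sqrt N$, so almost surely this norm is at most $3\sqrt N$ for all large $N$.

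\end{document}
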